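\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\title{On the existence of Sobolev sheaves on definable sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\al}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\begin{abstract}
A Sobolev sheaf of order $s$ is a sheaf on the subanalytic site, or on the site of another o-minimal structure, which on every Lipschitz domain $U$ has $W^{s,2}(U)$ as its space of sections and has no higher cohomology. Lebeau constructed a substitute in the derived category for $s\le 0$, and Oudrane constructed Sobolev sheaves of positive integer order on the plane. We settle the existence problem for all dimensions, all real orders and all o-minimal structures: a Sobolev sheaf of order $s$ on $\bb R^n$ exists if and only if $n\le 2$ or $s>-1$. For $s>0$ the sheaf is given by an explicit formula and extends to real analytic manifolds. An example shows that for $n\ge3$ a Sobolev sheaf of order one cannot be a sheaf of functions.
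\end{abstract}

\maketitle

\section{Introduction}

Fix an o-minimal structure on $(\bb R,+,\cdot)$ and let $\al T$ be the collection of bounded definable open subsets of $\bb R^n$. The {\it definable site} of $\bb R^n$ is $\al T$ with the coverings that admit a finite subcovering. A {\it sheaf} on it is thus a presheaf $\al F$ of complex vector spaces such that $\al F(\emptyset)=0$ and
$$0\to \al F(U\cup V)\to \al F(U)\oplus \al F(V)\to \al F(U\cap V)$$
is exact for all $U,V\in\al T$. For the structure $\bb R_{an}$ this is the subanalytic site of Kashiwara and Schapira \cite{KS2}. Its purpose is to turn conditions at the boundary, such as temperate growth, into local ones, so that sheaf theory can be applied to them.

For $s\in\bb R$ write $W^s:=W^{s,2}(\bb R^n)$, and let $W^s(U)$ be the space of restrictions to $U$, with the quotient norm. We call $U\in\al T$ {\it Lipschitz} if near each boundary point it is carried to an open half-space by a bi-Lipschitz chart of $\bb R^n$. This includes the domains that are locally epigraphs of Lipschitz functions. A {\it Sobolev sheaf of order $s$} is a sheaf $\al F$ such that

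(S1) $\al F(U)\cong W^s(U)$ for all Lipschitz $U\in \al T$, compatibly with restrictions;

(S2) $H^i(U,\al F)=0$ for all Lipschitz $U\in\al T$ and all $i>0$.

For $|s|<1/2$ the presheaf $U\mapsto W^s(U)$ will do, but in general it is not a sheaf. The following problem comes from the programme of Kashiwara and Schapira. It is the subject of \cite{Leb} and, in this form, of \cite{Oud}.

\begin{question}\label{question}
For which $n$ and $s$ is there a Sobolev sheaf of order $s$ on $\bb R^n$? In particular, is there one for every $s>0$?
\end{question}

We know of two results towards an answer. The first relies on the linear subanalytic topology of Guillermou and Schapira \cite{GS}.

\begin{thm}[Lebeau \cite{Leb}]\label{thm_leb}
For $s\le0$ there is a complex $\al K$ of sheaves on the subanalytic site such that $R\Gamma(U,\al K)\cong W^s(U)$ for every Lipschitz $U$. In dimension two it is concentrated in degree zero.
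\end{thm}

\begin{thm}[Oudrane \cite{Oud}]\label{thm_oud}
For every $k\in\bb N$ and every o-minimal structure, there is a Sobolev sheaf of order $k$ on $\bb R^2$.
\end{thm}

Theorem \ref{thm_leb} does not cover positive orders, and for $n\geq 3$ it gives a complex rather than a sheaf. The proof of Theorem \ref{thm_oud} uses the description of plane germs by sectors and cusps, and it produces a sheaf of functions. We will see that no such sheaf exists for $k=1$ and $n\ge3$. Our main result answers Question \ref{question} completely.

\begin{thm}[Main Theorem]\label{thm_main}
Let $n\ge1$ and $s\in\bb R$. In every o-minimal structure the following are equivalent:

(i) There is a Sobolev sheaf of order $s$ on $\bb R^n$.

(ii) There is a sheaf on the definable site of $\bb R^n$ satisfying {\rm (S1)}.

(iii) $n\le 2$ or $s>-1$.

\noindent Moreover, for all $n$ and $s$ there is a bounded complex of sheaves $\al K^s$ such that $R\Gamma(U,\al K^s)\cong W^s(U)$ for every Lipschitz $U\in\al T$.
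\end{thm}

For positive order we can say more. Given $A\subset\bb R^n$ and $s>0$, put $d_A:=\dist(\cdot,A)$ and
$$N^s(A):=\{f\in W^s:\ f/d_A^{\,s}\in L^2\}.$$
It is understood that $f=0$ almost everywhere on $\overline A$, and that $N^s(\emptyset)=W^s$. This is the condition that defines the Lions--Magenes spaces \cite{LM}.

We say that $A'\subset A$ is {\it linearly contractible in $A$} if there are $K,r_0>0$ such that, for all $x\in\bb R^n$ and $r<r_0$, the set $A'\cap B(x,r)$ is empty or can be contracted to a point inside $A\cap B(x,Kr)$. When $A'=A$ we call $A$ {\it linearly contractible}.

\begin{thm}\label{thm_main_2}
Let $s>0$. The sheaf $\al F^s$ associated with the presheaf $U\mapsto W^s/N^s(U)$ is a Sobolev sheaf of order $s$. For every linearly contractible $U\in\al T$, Lipschitz or not, $\al F^s(U)=W^s/N^s(U)$ and $H^i(U,\al F^s)=0$ for $i>0$.
\end{thm}

The approach comes from Nguyen's extension \cite{Ng} of the link criterion of Mendes and Sampaio \cite{MS} to arbitrary o-minimal structures. There a metric property of a germ is tested one scale at a time, and the constants are made independent of the scale by cutting the germ into Lipschitz cells. This avoids bi-Lipschitz triviality, and with it polynomial boundedness. We test a domain in the same way on cubes of all sizes. The uniform connectedness of Lipschitz cells used in \cite{Ng} becomes uniform contractibility, and the flow that joins one link to another is replaced by the refinement operator of splines.

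Three further ideas are borrowed. The description of smoothness by splines is classical \cite{DP}. Function spaces were realized as the cohomology of a complex built on balls of all sizes by Bourdon and Pajot \cite{BP}. The relevance of the small-scale topology of Lipschitz domains to sheaves on the subanalytic site is shown in \cite{GS}.

In Section \ref{section3} we extend $\al F^s$ to manifolds and give the example in order one.

We use triangulation and Hardt's triviality theorem freely, see \cite{Dries}. A sheaf on $\al T$ is {\it flabby} if its restriction maps are onto. Flabby sheaves have no higher cohomology on any $U\in\al T$, see \cite{KS2}, \cite{EP}. Homology and cohomology of sets have complex coefficients, and the reduced groups of the empty set are taken to be zero. We write $B(x,r)$ for an open ball, $Q^\circ$ for the interior of a cube $Q$, and $3Q$ for the concentric cube with three times the side. The notation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on the functions, points, cubes or scales involved.

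\section{Proof of the main theorem}\label{section2}

For $s>0$, the space $W^s$ is the cokernel of an operator $1-R$ on a space of sequences indexed by cubes $Q$ (Lemma \ref{lem_spline}). We replace the number attached to $Q$ by a cochain on $U\cap Q^\circ$. This gives a complex of flabby sheaves whose cohomology can be computed cube by cube (Lemma \ref{lem_chains}). A class that dies on small cubes well inside $Q$ does not contribute, because on such classes $1-R$ is inverted by a geometric series (Lemma \ref{lem_series}). By Lemma \ref{lem_cover}, all classes except the constants are locally of this kind. For $s<0$ we use the dual complex. There the unwanted classes sit near a set of codimension two (Lemma \ref{lem_codim}), which accounts for the threshold $s=-1$.

We begin with the geometry.

\begin{defn}\rm
The point $\bb R^0$ is a {\it standard Lipschitz cell}. A bounded subset of $\bb R^n$ is a standard Lipschitz cell if it is the graph of $\xi$, or the band $\{(x',y):x'\in C',\ \xi_1(x')<y<\xi_2(x')\}$, where $\xi$ and $\xi_1<\xi_2$ are definable Lipschitz functions on a standard Lipschitz cell $C'\subset\bb R^{n-1}$. A {\it Lipschitz cell} is the image of a standard one under an orthogonal map.
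\end{defn}

\begin{thm}[\cite{Kur}; \cite{KP}, Proposition 1.4]\label{thm_cells}
Every bounded definable set is a finite disjoint union of Lipschitz cells.
\end{thm}

\begin{lem}\label{lem_cover}
Every $U\in\al T$ is a finite union of sets $U'\in\al T$ that are linearly contractible in $U$.
\end{lem}

\begin{proof}
By Theorem \ref{thm_cells} it is enough to find such a set $U'$ containing a given Lipschitz cell $C\subset U$, which we may take to be standard. By induction on $n$ we construct

(a) a continuous map $\gamma:C\times C\times[0,1]\to C$ with $\gamma(p,q,0)=p$, $\gamma(p,q,1)=q$ and $|\gamma(p,q,\tau)-p|\le K|p-q|$ for some constant $K$;

(b) a definable open set $\Omega\supset C$ and a continuous definable retraction $\rho:\Omega\to C$.

Let $\gamma',\Omega',\rho'$ be given for the base $C'$. If $C$ is the graph of $\xi$, lift $\gamma'$ to the graph, and put $\Omega:=\Omega'\times\bb R$ and $\rho(x',y):=(\rho'x',\xi(\rho'x'))$. If $C$ is a band, write
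$$p=\big(p',(1-\theta)\xi_1(p')+\theta\xi_2(p')\big).$$
Move $p'$ along $\gamma'(p',q',\cdot)$ keeping $\theta$ fixed, and then go vertically to $q$. The bound in (a) holds because $\xi_1$ and $\xi_2$ are Lipschitz. In this case put $\Omega:=\{(x',y):x'\in\Omega',\ \xi_1(\rho'x')<y<\xi_2(\rho'x')\}$ and $\rho(x',y):=(\rho'x',y)$.

Now set
$$U':=\{y\in\Omega:\ |y-\rho(y)|<\dist(y,\bb R^n\setminus U)\}.$$
This is a definable open set with $C\subset U'\subset U$. Suppose $B(x,r)$ meets $U'$. If $B(x,r)\subset U$, contract the ball. Otherwise, for each $y\in U'\cap B(x,r)$ the segment $[y,\rho(y)]$ lies in $U$ and is shorter than $2r$. Sliding along these segments moves $U'\cap B(x,r)$ into $C\cap B(x,3r)$. For any point $q$ of the latter set, $\gamma(\cdot,q,\cdot)$ contracts it to $q$ inside $C\cap B(x,(3+6K)r)$.
\end{proof}

\begin{rem}\label{rem_lip}\rm
Call a measurable set $A$ {\it thick} if $\operatorname{vol}(A\cap B(x,r))\gtrsim r^n$ for $x\in A$ and $r\le1$. If $U\in\al T$ is Lipschitz, then $U$ and $\bb R^n\setminus U$ are both thick and linearly contractible. Indeed, finitely many bi-Lipschitz charts cover $\partial U$, and half-balls are convex.
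\end{rem}

\begin{lem}\label{lem_codim}
Let $n\ge2$, $U\in\al T$ and $A:=\bb R^n\setminus U$. There are a compact definable set $S$ with $\dim S\le n-2$ and a constant $K$ with the following property. If $B(x,Kr)\cap S=\emptyset$, then
$$H_i(A\cap B(x,r))\to H_i(A\cap B(x,Kr))$$
is zero for every $i\ge1$.
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$ and a large $K$. Partition $\partial U$ into $C^1$ cells such that on each cell of dimension $n-1$ any two tangent hyperplanes make an angle less than $\varepsilon$. Let $S$ be the closure of the union of the other cells and of the frontiers of the $(n-1)$-dimensional ones. Suppose $B(x,Kr)\cap S=\emptyset$, and rescale so that $x=0$ and $r=1$. Then $\partial U\cap B(0,K)$ is a closed $C^1$ hypersurface of $B(0,K)$.

Let $y\in\partial U\cap B(0,4)$. Lifting the rays of the tangent hyperplane at $y$, we see that the cell of $y$ contains a graph of slope $O(\varepsilon)$ over the disc of radius $K/2$ about $y$ in that hyperplane. Suppose the hyperplanes at two such points $y,y'$ made an angle larger than a suitable multiple of $\varepsilon+1/K$. Then one graph would pass from one side of the other to the opposite side, so the two would meet. Thus $y$ and $y'$ would lie in the same cell, a contradiction. After a rotation, all tangent hyperplanes of $\partial U\cap B(0,4)$ therefore have slope at most $1/10$ over $\bb R^{n-1}$.

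Let $D$ be the open unit ball of $\bb R^{n-1}$. Lifting rays again, each point of $\partial U\cap(D\times[-2,2])$ lies on the graph, contained in $\partial U$, of a function on $D$ with oscillation at most $1/5$. These graphs are finite in number and pairwise disjoint. Let $\xi_1<\dots<\xi_k$ be the functions whose graphs meet $B(0,1)$. Every other graph passes below or above this ball. Let $\xi_0$ be the maximum of $-2$ and the functions passing below, and $\xi_{k+1}$ the minimum of $2$ and those passing above.

Each band between $\xi_l$ and $\xi_{l+1}$ is connected and misses $\partial U$, so it lies in $A$ or in $U$. Let $T$ be the band between $\xi_0$ and $\xi_{k+1}$. Every component of $A\cap T$ is a union of consecutive bands and graphs, hence is contractible. Since $B(0,1)\subset T\subset B(0,K)$, the lemma follows.
\end{proof}

We turn to the analysis. Fix $\sigma>0$ and an integer $m>2\sigma+1$. Let $\varphi$ be the $m$-fold convolution of the indicator function of $[0,1]^n$ with itself. From now on a {\it cube} is a set
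$$Q=2^{-j}(k+[0,m]^n),\qquad j\in\bb Z_{\ge0},\ k\in\bb Z^n.$$
Its {\it level} is $j(Q):=j$, and it is the support of $\varphi_Q(x):=\varphi(2^jx-k)$. We need the following standard properties of B-splines, see \cite{dB}, \cite{DP}.

\begin{itemize}
\item $\varphi\in W^{m-1}$, and $0\le\varphi_Q(x)\lesssim(2^{j}\dist(x,\partial Q))^{m-1}$.
\item The $\varphi_Q$ of a given level sum to $1$, and every polynomial of degree less than $m$ is a locally finite combination of them.
\item There are linear forms $\lambda_Q$ with $|\lambda_Q(f)|\lesssim2^{jn/2}\|f\|_{L^2(Q)}$ that are dual to the $\varphi_Q$ of the same level. For $f\in L^2$, the sums $\sum_{j(Q)=j}\lambda_Q(f)\varphi_Q$ tend to $f$ in $L^2$.
\item For every $N\geq0$ we have $\varphi_Q=\sum a_{QQ'}\varphi_{Q'}$, the sum being over the cubes $Q'\subset Q$ of level $j(Q)+N$. Here $a_{QQ'}\ge0$, and $\sum_Q a_{QQ'}=1$ when $Q'$ and the level of $Q$ are fixed.
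\end{itemize}
We call $N$ the {\it depth} of the pair $Q'\subset Q$. Let $E$ be the Hilbert space of sequences $c=(c_Q)$ with
$$\|c\|^2:=\sum_Q2^{j(Q)(2\sigma-n)}|c_Q|^2<\infty,$$
and let $E^*$ be its dual for the pairing $\sum c_Qu_Q$. Define
$$(Rc)_{Q'}:=\sum_{j(Q)=j(Q')-1}a_{QQ'}c_Q,\qquad \Phi(c):=\sum_Qc_Q\varphi_Q.$$
The operator $R$ is bounded on $E$, and the entries of $R^N$ are the $a_{QQ'}$ of depth $N$. Since $R$ raises the level, $1-R$ is injective.

\begin{lem}\label{lem_spline}
(1) $0\to E\xrightarrow{1-R}E\xrightarrow{\Phi}W^\sigma\to0$ is an exact sequence of bounded maps.

(2) Let $A\subset\bb R^n$, and let $\al D$ be either $\{Q:Q\cap A=\emptyset\}$ or $\{Q:Q^\circ\cap A=\emptyset\}$. Let $E_{\al D}\subset E$ consist of the sequences supported on $\al D$. Then (1) restricts to an exact sequence
$$0\to E_{\al D}\to E_{\al D}\to N^\sigma(A)\to0.$$

(3) If $A$ is thick, then $N^\sigma(A)=\{f\in W^\sigma: f=0\text{ a.e. on }A\}$, and on this space $\|f/d_A^{\,\sigma}\|_{L^2}\lesssim\|f\|_{W^\sigma}$.
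\end{lem}

\begin{proof}
(1) For $c\in E$ let $f_j$ be the part of level $j$ of $\Phi(c)$, and let $t_j$ be the norm in $E$ of the part of level $j$ of $c$. Then $\|f_j\|_{L^2}\lesssim2^{-j\sigma}t_j$ and $\|f_j\|_{W^{m-1}}\lesssim2^{j(m-1-\sigma)}t_j$. So the $l$-th Littlewood--Paley piece of $\Phi(c)$ has $W^\sigma$ norm
$$\lesssim\sum_j\min\{2^{(l-j)\sigma},2^{(j-l)(m-1-\sigma)}\}\,t_j,$$
and $\Phi$ is bounded by Young's inequality. Clearly $\Phi R=\Phi$.

Suppose $\Phi(c)=0$, and let $b:=\sum_NR^Nc$, which is a finite sum at each cube. The entries of level $j$ of $b$ are the coefficients of $\sum_{l\le j}f_l=-\sum_{l>j}f_l$. Applying the forms $\lambda_Q$ shows that their norm in $E$ is $\lesssim\sum_{l>j}2^{(j-l)\sigma}t_l$. Thus $b\in E$ and $c=(1-R)b$.

For $f\in W^\sigma$ let $e_Q(f)$ be the distance in $L^2(3Q)$ from $f$ to the polynomials of degree less than $m$. Split $f$ at the frequency $2^j$ and apply the Poincar\'e inequality to the low frequencies. This gives
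$$\sum_{j(Q)=j}e_Q(f)^2\lesssim\int\min\{1,2^{-j}|\zeta|\}^{2m}|\hat f(\zeta)|^2d\zeta,$$
and hence
\begin{equation}\label{eq_approx}
\sum_Q2^{2\sigma j(Q)}e_Q(f)^2\lesssim\|f\|^2_{W^\sigma}.
\end{equation}
Put $\lambda(f):=(\lambda_Q(f))$. For $j(Q)\ge1$, the entry of $(1-R)\lambda(f)$ at $Q$ depends only on $f|_{3Q}$ and vanishes on polynomials of degree less than $m$. It is therefore $\lesssim2^{j(Q)n/2}e_Q(f)$. By \eqref{eq_approx}, $(1-R)\lambda(f)$ lies in $E$, with norm $\lesssim\|f\|_{W^\sigma}$. The series $\Phi((1-R)\lambda(f))$ telescopes to $f$, so $\Phi$ is onto.

(2) A cube contained in a member of $\al D$ belongs to $\al D$. So $R$ and $\sum_NR^N$ preserve the property of being supported on $\al D$, and it only remains to show that $\Phi(E_{\al D})=N^\sigma(A)$.

Let $c\in E_{\al D}$ and $g_j:=\sum_{j(Q)=j}|c_Q|\mathbf 1_Q$. Then $|f_j|\lesssim\min\{1,2^jd_A\}^{m-1}g_j$. Since $0<\sigma<m-1$, the Cauchy--Schwarz inequality gives
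\begin{equation}\label{eq_hardy}
\frac{|\Phi(c)|}{d_A^{\,\sigma}}\lesssim\sum_j\frac{\min\{1,2^jd_A\}^{m-1}}{(2^jd_A)^{\sigma}}\,2^{j\sigma}g_j\lesssim\Big(\sum_j2^{2j\sigma}g_j^2\Big)^{1/2}.
\end{equation}
The right side has $L^2$ norm $\lesssim\|c\|$, so $\Phi(c)\in N^\sigma(A)$.

Conversely, let $f\in N^\sigma(A)$. Write $\lambda(f)=b+b'$, with $b$ supported on $\al D$ and $b'$ off $\al D$. On a cube $Q\notin\al D$ we have $d_A\lesssim2^{-j(Q)}$, so
\begin{equation}\label{eq_tail}
\|b'\|^2\lesssim\sum_{Q\notin\al D}2^{2\sigma j(Q)}\|f\|^2_{L^2(Q)}\lesssim\|f/d_A^{\,\sigma}\|^2_{L^2}.
\end{equation}
Hence $c:=(1-R)b=(1-R)\lambda(f)-(1-R)b'$ lies in $E_{\al D}$, and $\Phi(c)=f$.

(3) Let $f\in W^\sigma$ vanish almost everywhere on $A$, and let $Q\notin\al D$. The set $A\cap3Q$ fills a fixed proportion of $3Q$. So $\|p\|_{L^2(3Q)}\lesssim\|p\|_{L^2(A\cap3Q)}$ for all polynomials $p$ of degree less than $m$. Taking for $p$ the best approximation of $f$ gives $\|f\|_{L^2(Q)}\lesssim e_Q(f)$. By \eqref{eq_approx} and the first inequality in \eqref{eq_tail}, $\|b'\|\lesssim\|f\|_{W^\sigma}$. As above, $f=\Phi(c)$ with $c\in E_{\al D}$ and $\|c\|\lesssim\|f\|_{W^\sigma}$, and \eqref{eq_hardy} applies.
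\end{proof}

Let $\al P$ be a set of pairs $Q'\subset Q$. Let $R_{\al P,N}$ be the matrix $R^N$ with the entries outside $\al P$ replaced by zero. We call $\al P$ {\it negligible} if $\sum_N\|R_{\al P,N}\|<\infty$ on $E$. As the entries are nonnegative, subsets and finite unions of negligible sets are negligible. Any set of pairs of bounded depth is negligible.

\begin{lem}\label{lem_series}
Let $K>0$.

(1) The pairs with $\dist(Q',\partial Q)\le K2^{-j(Q')}$ form a negligible set.

(2) If $\sigma<1$ and $S$ is a bounded definable set with $\dim S\le n-2$, the pairs with $\dist(Q',S)\le K2^{-j(Q')}$ form a negligible set.
\end{lem}

\begin{proof}
Suppose that, for all $Q$ and $N$, the sum of the $a_{QQ'}$ over the pairs in $\al P$ of depth $N$ is $\lesssim2^{N(n-\kappa)}$. By convexity, $|(R_{\al P,N}c)_{Q'}|^2\le\sum_Q a_{QQ'}|c_Q|^2$, where only pairs in $\al P$ of depth $N$ occur. Summing over $Q'$ with the weights of $E$ gives $\|R_{\al P,N}\|^2\lesssim2^{N(2\sigma-\kappa)}$. So $\al P$ is negligible if $\kappa>2\sigma$.

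In (1) there are $\lesssim2^{N(n-1)}$ cubes $Q'$ for a given $Q$. Evaluating $a_{QQ'}\varphi_{Q'}\le\varphi_Q$ at the centre of $Q'$ gives $a_{QQ'}\lesssim2^{-N(m-1)}$. Thus $\kappa=m$ works.

In (2), Theorem \ref{thm_cells} writes $S$ as a finite union of Lipschitz graphs over subsets of linear spaces of dimension at most $n-2$. So there are $\lesssim2^{N(n-2)}$ cubes $Q'$ for a given $Q$. Since $a_{QQ'}\le1$, we can take $\kappa=2$.
\end{proof}

The last ingredient is the complex of definable chains (compare \cite[\S9.2]{KS1}). For a compact definable set $Y$, let $C_k(Y)$ be the direct limit of the groups $H_k(Y_1,Y_0)$ over the compact definable pairs $Y_0\subset Y_1\subset Y$ with $\dim Y_1\le k$ and $\dim Y_0<k$. The connecting maps make $C_\bullet(Y)$ a complex. By triangulation, it is the union of the simplicial chain complexes of all definable triangulations of $Y$. In this union a $k$-simplex is identified with the signed sum of the $k$-simplices it contains in a finer triangulation.

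A family of sets, indexed by an arbitrary set, is {\it uniform} if all its members are fibres of a single definable set. A {\it uniform triangulation} of a uniform family of compact sets $Y_\alpha$ is a family of triangulations $|L_\alpha|\to Y_\alpha$ whose graphs form a uniform family, and in which only finitely many complexes $L_\alpha$ occur. By Hardt's theorem, there is one compatible with any finite number of uniform families of subsets. In particular, two uniform triangulations have a common uniform refinement.

Let $(Y_\alpha,Z_\alpha)$ be a uniform family of compact pairs with a compatible uniform triangulation. We give simplicial chains the Euclidean norm of their coefficients, and $H_k(Y_\alpha,Z_\alpha)$ the resulting quotient norm.

\begin{rem}\label{rem_unif}\rm
Let $(Y'_\alpha,Z'_\alpha)\subset(Y_\alpha,Z_\alpha)$ be two such families. Pass to a uniform triangulation of the $Y_\alpha$ compatible with the simplices of both. The subdivision maps are matrices of bounded size with entries $0,\pm1$. So only finitely many maps of normed spaces occur among the $H_k(Y'_\alpha,Z'_\alpha)\to H_k(Y_\alpha,Z_\alpha)$. These maps are thus uniformly bounded, and so are their inverses when they exist. In particular, up to uniform equivalence the norms do not depend on the triangulation.
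\end{rem}

Let $\bb E$ be $E$ or $E^*$. Given finite-dimensional normed spaces $V_Q$, we write $\bb E(V_Q)$ for the Banach space of families $(v_Q)$ with $(\|v_Q\|)\in\bb E$. Let $\al C_\bullet$ be the complex of families $(\gamma_Q)$, $\gamma_Q\in C_\bullet(Q)$, which are simplicial for some uniform triangulation of the cubes and satisfy $(\|\gamma_Q\|)\in\bb E$. For a uniform family $Z$ of closed sets $Z_Q\subset Q$, let $\al C_\bullet(Z)$ be the subcomplex defined by $\gamma_Q\in C_\bullet(Z_Q)$.

\begin{lem}\label{lem_chains}
For $U\in\al T$ put either $Z_Q(U):=Q\setminus(U\cap Q^\circ)$ or $Z_Q(U):=Q\setminus U$. In both cases
$$U\mapsto\al A_\bullet(U):=\al C_\bullet/\al C_\bullet(Z(U))$$
is a bounded complex of flabby sheaves, and $H_k(\al A_\bullet(U))=\bb E\big(H_k(Q,Z_Q(U))\big)$.
\end{lem}

\begin{proof}
Uniform triangulations compatible with $Z$ and $Z'$ show that
$$\al C_\bullet(Z\cup Z')=\al C_\bullet(Z)+\al C_\bullet(Z'),\qquad \al C_\bullet(Z\cap Z')=\al C_\bullet(Z)\cap\al C_\bullet(Z').$$
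The map $U\mapsto Z(U)$ exchanges unions and intersections, and $Z_Q(\emptyset)=Q$. This gives the sheaf property. The restriction maps are quotient maps, hence onto.

The complex $\al A_\bullet(U)$ is the directed union of the subcomplexes defined by the uniform triangulations compatible with $Z(U)$. For one such triangulation, sort the cubes into finitely many classes according to the simplicial pair $(L,L')$ that triangulates $(Q,Z_Q(U))$. The subcomplex is the direct sum over the classes of $\bb E'\otimes C_\bullet(L,L')$, where $\bb E'\subset\bb E$ consists of the sequences supported on the class. Its homology is $\bb E(H_k(Q,Z_Q(U)))$. By Remark \ref{rem_unif}, refinement induces isomorphisms on these groups.
\end{proof}

\medskip
{\it Proof of Theorems \ref{thm_main} and \ref{thm_main_2}.}
The implication $(i)\Rightarrow(ii)$ is trivial. For $s=0$, the flabby sheaf $U\mapsto L^2(U)$ is a Sobolev sheaf. In Cases I and II we construct $\al K^s$ and prove $(iii)\Rightarrow(i)$. Case III proves $(ii)\Rightarrow(iii)$.

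\medskip
\noindent{\bf Case I: $s>0$.}

Take $\sigma:=s$, $\bb E:=E$ and $Z_Q(U):=Q\setminus(U\cap Q^\circ)$, and put $\al A^i:=\al A_{n-i}$. The group $H_{n-i}(Q,Z_Q(U))$ is the Borel--Moore homology of the open set $U\cap Q^\circ$. By Poincar\'e duality,
$$H^i(\al A^\bullet(U))=E\big(H^i(U\cap Q^\circ)\big).$$
For $Q'\subset Q$, excision gives a chain map
$$C_\bullet(Q)/C_\bullet(Z_Q(U))\to C_\bullet(Q)/C_\bullet\big(Q\setminus(U\cap Q'^\circ)\big)=C_\bullet(Q')/C_\bullet(Z_{Q'}(U)),$$
which we write $\gamma\mapsto\gamma|_{Q'}$. It induces the restriction $H^i(U\cap Q^\circ)\to H^i(U\cap Q'^\circ)$. Set
$$(R\gamma)_{Q'}:=\sum_{j(Q)=j(Q')-1}a_{QQ'}\,\gamma_Q|_{Q'}.$$
The number of terms is bounded, and the traces on $Q'$ of the simplices of these cubes $Q$ form finitely many uniform families. So $R$ is an endomorphism of the complex of sheaves $\al A^\bullet$. Let $\al K^s$ be the mapping cone of $1-R$. Its terms are flabby, so $R\Gamma(U,\al K^s)=\al K^s(U)$.

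Put
$$T^i(U):=\coker\big(1-R\ \text{ on }\ E(\widetilde H^i(U\cap Q^\circ))\big).$$
On cohomology, reduced or not, $1-R$ is injective because $R$ raises the level. The constant functions form a subspace $E/E_{\al D}$ of $E(H^0(U\cap Q^\circ))$, where $\al D=\{Q:Q^\circ\cap U=\emptyset\}$. By Lemma \ref{lem_spline}, the cokernel of $1-R$ on this subspace is $W^s/N^s(U)$. The long exact sequence of the cone and the snake lemma now show that $H^i(\al K^s(U))=0$ for $i<0$, and that, naturally in $U$,
\begin{equation}\label{eq_pos}
\begin{gathered}
0\to W^s/N^s(U)\to H^0(\al K^s(U))\to T^0(U)\to0\quad\text{is exact},\\
H^i(\al K^s(U))=T^i(U)\quad\text{for } i>0.
\end{gathered}
\end{equation}

{\it Claim:} If $U'\in\al T$ is linearly contractible in $U$, then $T^i(U)\to T^i(U')$ is zero for all $i\ge0$.

Let $\mathrm{res}$ denote restriction from $U$ to $U'$. The $(Q,Q')$ entry of $\mathrm{res}\circ R^N$ is $a_{QQ'}$ times the restriction map
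$$\widetilde H^i(U\cap Q^\circ)\to\widetilde H^i(U'\cap Q'^\circ).$$
These maps are bounded independently of the pair and of its depth, by Remark \ref{rem_unif} applied to families indexed by all pairs $Q'\subset Q$. By linear contractibility, there is a constant $K$ such that they vanish when $N$ is large and $\dist(Q',\partial Q)>K2^{-j(Q')}$. So by Lemma \ref{lem_series} (1), for every $\xi\in E(\widetilde H^i(U\cap Q^\circ))$ the series $\eta:=\sum_N\mathrm{res}(R^N\xi)$ converges. It satisfies $(1-R)\eta=\mathrm{res}(\xi)$, which proves the claim.

By the claim and Lemma \ref{lem_cover}, the sheaf associated with each $T^i$ is zero. By \eqref{eq_pos}, $\al K^s$ is therefore isomorphic to $\al F^s$ in the derived category, and $H^i(U,\al F^s)=H^i(\al K^s(U))$ for all $U\in\al T$. If $U$ is linearly contractible, the claim with $U'=U$ gives $T^i(U)=0$ for all $i$. Hence $\al F^s(U)=W^s/N^s(U)$ and the higher cohomology vanishes. If $U$ is Lipschitz, then moreover $W^s/N^s(U)=W^s(U)$, by Remark \ref{rem_lip} and Lemma \ref{lem_spline} (3). This proves Theorem \ref{thm_main_2}.

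\medskip
\noindent{\bf Case II: $s<0$.}

Take $\sigma:=-s$, $\bb E:=E^*$ and $Z_Q(U):=Q\setminus U$, and put $\al A^{-i}:=\al A_i$. A chain in $Q'\subset Q$ is also a chain in $Q$, so
$$(R^*\gamma)_Q:=\sum_{j(Q')=j(Q)+1}a_{QQ'}\,\gamma_{Q'}$$
defines an endomorphism of $\al A^\bullet$. Let $\al K^s:=\operatorname{Cone}(1-R^*)[-1]$, again a complex of flabby sheaves. Fix $U\in\al T$, and put $A:=\bb R^n\setminus U$ and $V_i:=E^*(H_i(Q,Q\cap A))$. There are exact sequences
\begin{equation}\label{eq_neg}
0\to\coker(1-R^*|V_{i+1})\to H^{-i}(\al K^s(U))\to\ker(1-R^*|V_i)\to0.
\end{equation}

First consider $V_0$. It is the dual of $E_{\al D}$, where $\al D=\{Q:Q\subset U\}$, and $R^*$ acts on it as the transpose of $R$. By Lemma \ref{lem_spline}, $1-R$ is injective with closed range on $E_{\al D}$. So $1-R^*$ is onto on $V_0$.

Next let $i\ge1$, so that $H_i(Q,Q\cap A)=\widetilde H_{i-1}(Q\cap A)$. The $(Q,Q')$ entry of $(R^*)^N$ on $V_i$ is $a_{QQ'}$ times the map
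\begin{equation}\label{eq_incl}
\widetilde H_{i-1}(Q'\cap A)\to\widetilde H_{i-1}(Q\cap A),
\end{equation}
and these maps are uniformly bounded by Remark \ref{rem_unif}. For fixed $Q$, the set $Q\cap A$ is homeomorphic to a compact polyhedron, so \eqref{eq_incl} vanishes for all sufficiently small $Q'$. If $v=R^*v$, it follows that $v_Q=((R^*)^Nv)_Q=0$ for large $N$. Thus $1-R^*$ is injective on $V_i$. It is also onto, with inverse $\sum_N(R^*)^N$, provided that
\begin{equation}\label{eq_cond}
\text{the pairs for which \eqref{eq_incl} is nonzero form a negligible set.}
\end{equation}

\underline{\it Case II.1:} $U$ is Lipschitz.

Then $A$ is linearly contractible, so \eqref{eq_cond} holds for all $i\ge1$ by Lemma \ref{lem_series} (1). By \eqref{eq_neg}, the only cohomology of $\al K^s(U)$ is $\ker(1-R^*|V_0)$, in degree zero.

Since $A$ is thick, $N^\sigma(A)$ is closed in $W^\sigma$, and Lemma \ref{lem_spline} (2) identifies this kernel with the dual of $N^\sigma(A)$. The functions $\varphi_Q$ with $Q\subset U$ span a dense subspace of $N^\sigma(A)$ and have compact support in $U$. So $N^\sigma(A)$ is the closure of $C_c^\infty(U)$ in $W^\sigma$, and its dual is $W^s(U)$. The resulting isomorphism sends $u\in W^s(U)$ to $(\langle u,\varphi_Q\rangle)_{Q\subset U}$, so it commutes with restrictions. This proves the last assertion of Theorem \ref{thm_main}.

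\underline{\it Case II.2:} $U$ is arbitrary, and $n\le2$ or $\sigma<1$.

We check \eqref{eq_cond} for $i\ge2$. If $n=1$ the groups are zero. If $n=2$, only $H_2(Q,Q\cap A)$ occurs, and it has a basis indexed by the components of $U$ contained in $Q$. As $U$ has finitely many components, this group vanishes for all cubes of large level, and the pairs in \eqref{eq_cond} have bounded depth.

Let $n\ge3$ and $\sigma<1$. By Lemma \ref{lem_codim}, there is $K$ such that \eqref{eq_incl} vanishes unless $Q'$ lies within distance $K2^{-j(Q')}$ of $\partial Q$ or of $S$. So \eqref{eq_cond} follows from Lemma \ref{lem_series}.

By \eqref{eq_neg}, $H^i(\al K^s(U))=0$ for all $i\ne0$ and all $U\in\al T$. Hence $\al K^s$ is isomorphic to a sheaf in the derived category, and by Case II.1 this is a Sobolev sheaf.

\medskip
\noindent{\bf Case III: $n\ge3$ and $s\le-1$.}

Write $x=(w,z,y)\in\bb R^2\times\bb R\times\bb R^{n-3}$. Choose unit vectors $e_1,e_2,e_3\in\bb R^2$ with sum zero, and set
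\begin{equation}\label{eq_three}
\begin{gathered}
U:=\{|w|<1\}\times(0,1/2)\times(-1,1)^{n-3},\\
U_i:=\{x\in U:\langle w,e_i\rangle>-z^2\},\quad i=1,2,3.
\end{gathered}
\end{equation}
The $U_i$ cover $U$. The sets $U$, $U_i$ and $U_i\cap U_j$ are semialgebraic. They are locally Lipschitz epigraphs, because at each boundary point the active constraints have independent gradients. The triple intersection, on the other hand, lies in the horn $\{|w|<2z^2\}$.

Suppose a sheaf satisfies (S1). Then $W^s(U)$ maps bijectively onto the closed subspace of $\bigoplus_iW^s(U_i)$ formed by the triples that agree on the overlaps. By the open mapping theorem,
\begin{equation}\label{eq_glue}
\|u\|_{W^s(U)}\lesssim\sum_i\|u\|_{W^s(U_i)}.
\end{equation}

Put $\sigma:=-s$. For small $t>0$ let $u_t$ be the indicator function of
$$X_t:=\{|w|\le t^2,\ |z-t|\le t/4,\ |y|\le t/4\}.$$
The volume $v$ of $X_t$ is comparable to $t^{n+2}$, and $X_t$ lies within distance $O(t^2)$ of $\bb R^n\setminus U_i$. By Lemma \ref{lem_spline} (3), $|\int u_t\psi|\lesssim t^{2\sigma}v^{1/2}\|\psi\|_{W^\sigma}$ for all $\psi\in C_c^\infty(U_i)$. In other words, $\|u_t\|_{W^s(U_i)}\lesssim t^{2\sigma}v^{1/2}$.

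Let $\psi\in W^\sigma$ have compact support in $U$ and equal $1$ on $X_t$. Then $v\le\|u_t\|_{W^s(U)}\|\psi\|_{W^\sigma}$, so \eqref{eq_glue} gives
\begin{equation}\label{eq_cap}
\|\psi\|_{W^\sigma}\gtrsim t^{n/2+1-2\sigma}.
\end{equation}
If $\sigma>1$, a bump function at scale $t$ has norm $\lesssim t^{n/2-\sigma}$. This contradicts \eqref{eq_cap} as $t\to0$.

If $\sigma=1$, let $g_t(z,y)$ be a bump function at scale $t$, supported in $\{|z-t|\le t/2,\ |y|\le t/2\}$ and equal to $1$ on $\{|z-t|\le t/4,\ |y|\le t/4\}$. Put
\begin{equation}\label{eq_log}
h_t(w):=\min\Big\{1,\max\Big\{0,\frac{\log(t/|w|)}{\log(1/t)}\Big\}\Big\}.
\end{equation}
Then $\int|\nabla h_t|^2dw=2\pi/\log(1/t)$ and $\int h_t^2dw\lesssim t^2/\log^2(1/t)$. So $\psi:=g_th_t$ satisfies $\|\psi\|^2_{W^1}\lesssim t^{n-2}/\log(1/t)$, which again contradicts \eqref{eq_cap}. The proof is complete. \qed

\section{Applications}\label{section3}

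The formula in Theorem \ref{thm_main_2} involves neither cubes nor coordinates. Let $M$ be a real analytic manifold with a Riemannian distance, and let $s>0$. On the subanalytic site of $M$, let $\al F^s_M$ be the sheaf associated with
$$U\mapsto W^s_{loc}(M)\big/\{f:\ f/d_U^{\,s}\in L^2_{loc}\}.$$
It does not depend on the metric, and on open sets relatively compact in a chart it agrees with $\al F^s$.

\begin{cor}\label{cor_man}
(1) Let $U\subset M$ be a relatively compact subanalytic open set which is locally a Lipschitz epigraph. Then $\al F_M^s(U)=W^s(U)$ and $H^i(U,\al F_M^s)=0$ for $i>0$.

(2) A differential operator of order $k<s$ with smooth coefficients induces a morphism $\al F_M^s\to\al F_M^{s-k}$.
\end{cor}

\begin{proof}
(2) Multiplication by smooth functions clearly acts. So it is enough to show that $\partial_lN^s(U)\subset N^{s-1}(U)$ in $\bb R^n$ when $s>1$. Write $f\in N^s(U)$ as $\Phi(c)$ with $c\in E_{\al D}$. In the notation of Lemma \ref{lem_spline}, $|\nabla f_j|\lesssim2^j\min\{1,2^jd_U\}^{m-2}g_j$. Since $0<s-1<m-2$, the estimate \eqref{eq_hardy} applies to $\partial_lf$ with exponent $s-1$.

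(1) Write $\al F:=\al F^s_M$. Every point of $\overline U$ has a subanalytic neighbourhood $V'$, a small ball or cylinder in a chart, such that $U\cap V'$ is Lipschitz. Let $V$ be a subanalytic open set relatively compact in $V'$, and let $\chi\in C_c^\infty(V)$. Multiplication by $\chi$ vanishes over every open set at positive distance from the support of $\chi$. It therefore maps $\al F$ into the subsheaf $\al F_V$, the extension by zero of $\al F|_V$.

Since $\al F_V$ vanishes on $U\setminus\overline V$, the Mayer--Vietoris sequence gives $H^i(U,\al F_V)=H^i(U\cap V',\al F_V)$. So the action of $\chi$ on $H^i(U,\al F)$ factors through $H^i(U\cap V',\al F)$. By Theorem \ref{thm_main_2}, this action is zero for $i>0$. For $i=0$, a section $\xi$ is represented on $U\cap V'$ by some $f\in W^s_{loc}(M)$, and $\chi\xi$ is then represented on $U$ by $\chi f$.

A finite partition of unity near $\overline U$ now shows that $H^i(U,\al F)=0$ for $i>0$, and that $W^s_{loc}(M)\to\al F(U)$ is onto. A function in the kernel vanishes on $U$. The converse follows from Lemma \ref{lem_spline} (3), applied to each $\chi f$.
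\end{proof}

On thin open sets, a section of $\al F^s$ may carry more information than the function it defines. Lebeau observed a similar phenomenon for negative order \cite{Leb}. The sheaves of Theorem \ref{thm_oud} consist of functions, so it is natural to ask the following.

\begin{question}\label{question2}
For $n\ge3$, is there a Sobolev sheaf of order one which is a subsheaf of the sheaf of distributions?
\end{question}

The covering \eqref{eq_three} shows that there is none.

\begin{example}
Let $n\ge3$ and let $\al F$ be any Sobolev sheaf of order one. Put $U_{ij}:=U_i\cap U_j$ and $U_{123}:=U_1\cap U_2\cap U_3$. Then some $f\in W^1(U_{12})=\al F(U_{12})$ vanishes almost everywhere on $U_{123}$ but has nonzero restriction in $\al F(U_{123})$.
\end{example}

\begin{proof}
Suppose not. Then every $f\in W^1(U_{12})$ that vanishes on $U_{123}$, together with the zero sections on $U_{13}$ and $U_{23}$, is a \v Cech cocycle. The first \v Cech cohomology of a covering injects into $H^1(U,\al F)=0$. So there are $f_i\in W^1(U_i)$ with
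$$f_1-f_2=f\ \text{ on }U_{12},\qquad f_1=f_3\ \text{ on }U_{13},\qquad f_2=f_3\ \text{ on }U_{23}.$$
By the open mapping theorem they can be chosen with $\sum_i\|f_i\|_{W^1(U_i)}\lesssim\|f\|_{W^1(U_{12})}$.

Consider a circle in $U$ on which $|w|$, $z$ and $y$ are constant. Its half-circles $I_i:=\{\langle w,e_i\rangle>0\}$ lie in $U_i$ and overlap pairwise. Going once around gives, for almost every such circle, $|f|\le\sum_i\int_{I_i}|\nabla f_i|$ on $I_1\cap I_2$. Let $G\subset U_{12}$ be the union of the arcs $I_1\cap I_2$. The Cauchy--Schwarz inequality and integration over the circles give
\begin{equation}\label{eq_false}
\int_G\frac{|f|^2}{|w|^2}\lesssim\|f\|^2_{W^1(U_{12})}.
\end{equation}

Take a nonzero $\beta\in C_c^\infty((1/4,3/4))$ and put $f:=g_t\cdot\beta(h_t)$, with $g_t$ and $h_t$ as in Case III, see \eqref{eq_log}. This function is supported in $\{t^{7/4}\le|w|\le t^{5/4},\ z\le3t/2\}$, so it vanishes on $U_{123}$ for small $t$. The left side of \eqref{eq_false} is then $\gtrsim t^{n-2}\log(1/t)$, while the right side is $\lesssim t^{n-2}/\log(1/t)$. This is impossible as $t\to0$.
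\end{proof}

\begin{rem}\rm
We have treated only Sobolev spaces modelled on $L^2$, and for negative order only the site of $\bb R^n$. We have not shown that the sheaves of Case II are independent of the coordinates.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP}
{\sc M.~Bourdon and H.~Pajot}, {\em Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math., 558 (2003), pp.~85--108.

\bibitem{dB}
{\sc C.~de Boor}, {\em A practical guide to splines}, vol.~27 of Applied Mathematical Sciences, Springer, New York, 1978.

\bibitem{DP}
{\sc R.~A. DeVore and V.~A. Popov}, {\em Interpolation of Besov spaces}, Trans. Amer. Math. Soc., 305 (1988), pp.~397--414.

\bibitem{EP}
{\sc M.~J. Edmundo and L.~Prelli}, {\em Sheaves on $\mathcal T$-topologies}, J. Math. Soc. Japan, 68 (2016), pp.~347--381.

\bibitem{GS}
{\sc S.~Guillermou and P.~Schapira}, {\em Construction of sheaves on the subanalytic site}, Ast\'erisque, 383 (2016), pp.~1--60.

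\bibitem{KS1}
{\sc M.~Kashiwara and P.~Schapira}, {\em Sheaves on manifolds}, vol.~292 of Grundlehren Math. Wiss., Springer, Berlin, 1990.

\bibitem{KS2}
{\sc M.~Kashiwara and P.~Schapira}, {\em Ind-sheaves}, Ast\'erisque, 271 (2001).

\bibitem{Kur}
{\sc K.~Kurdyka}, {\em On a subanalytic stratification satisfying a Whitney property with exponent $1$}, in Real algebraic geometry (Rennes, 1991), vol.~1524 of Lecture Notes in Math., Springer, Berlin, 1992, pp.~316--322.

\bibitem{KP}
{\sc K.~Kurdyka and A.~Parusi\'nski}, {\em Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, in Singularity theory and its applications, vol.~43 of Adv. Stud. Pure Math., Math. Soc. Japan, Tokyo, 2006, pp.~137--177.

\bibitem{Leb}
{\sc G.~Lebeau}, {\em Sobolev spaces and Sobolev sheaves}, Ast\'erisque, 383 (2016), pp.~61--94.

\bibitem{LM}
{\sc J.-L. Lions and E.~Magenes}, {\em Non-homogeneous boundary value problems and applications, I}, Springer, Berlin, 1972.

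\bibitem{MS}
{\sc R.~Mendes and J.~E. Sampaio}, {\em On link of Lipschitz normally embedded sets}, arXiv:2101.05572 (2021).

\bibitem{Ng}
{\sc N.~Nguyen}, {\em On a link criterion for Lipschitz normal embeddings among definable sets}, arXiv preprint (2021).

\bibitem{Oud}
{\sc M.~Oudrane}, {\em Sobolev sheaves on the plane}, arXiv preprint (2023).

\bibitem{Dries}
{\sc L.~van~den Dries}, {\em Tame topology and o-minimal structures}, vol.~248 of London Math. Soc. Lecture Note Series, Cambridge University Press, Cambridge, 1998.

\end{thebibliography}

\end{document}
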